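# Special Lagrangian spheres in collapsing K3 fibrations: a short proof by conservation of flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiu and Lin proved that every admissible path in the base of a collapsing K3-fibred Calabi–Yau 3-fold is the limit of special Lagrangian 3-spheres. We give a short proof. We add the flux of $\operatorname{Im}\Omega$ through cross-sections to the usual Hölder norm. The linearised operator then has a uniformly bounded inverse on arbitrarily long spheres. An initial error tending to zero at any rate is therefore enough, and Y. Li's published description of the ambient metric needs no refinement.

## 1. Introduction

Let $X$ be a compact Calabi–Yau 3-fold with holomorphic volume form $\Omega$. Let $\pi:X\to Y=\mathbb P^1$ be a Lefschetz K3 fibration with one node in each singular fibre, and let $S$ be the set of critical values. Fix Kähler forms with $\int_{X_y}\omega_X^2=\int_Y\omega_Y=1$. We use the following metrics.

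- $\omega_t$ is the Ricci-flat Kähler form in $[\omega_X]+t^{-1}\pi^*[\omega_Y]$, and $g_t$ is its Riemannian metric.
- $\kappa_y$ is the Ricci-flat Kähler form in $[\omega_X|_{X_y}]$ on a smooth fibre $X_y$.
- $\omega_B$ is the generalised Kähler–Einstein metric on $Y$, that is, the multiple of $\pi_*(i\Omega\wedge\overline\Omega)$ of area one.

Let $\gamma\subset Y$ be an arc meeting $S$ exactly in its two endpoints. Suppose that the two vanishing cycles, transported along $\gamma$, agree up to sign, and call this class $[L_y]\in H_2(X_y,\mathbb Z)$. Fibre integration gives a holomorphic 1-form $\alpha=\int_{[L_y]}\Omega$ near the interior of $\gamma$. The path $\gamma$ is *admissible with phase $\theta$* if:

1. $e^{-i\theta}\alpha$ is real along $\gamma$, so that $\gamma$ is a geodesic of the quadratic differential $\alpha\otimes\alpha$;
2. at every interior point $y$ of $\gamma$, the class $[L_y]$ is represented by a smooth special Lagrangian 2-sphere $L_y\subset(X_y,\kappa_y)$.

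In [CL] the differential $\alpha\otimes\alpha$ is single-valued near $\gamma$. Its trajectories cannot cross themselves, so the admissible paths of [CL] are such arcs.

**Theorem 1** (Chiu–Lin [CL, Theorem 1.1]). *Let $\gamma$ be admissible with phase $\theta$. For all sufficiently small $t>0$ there is a smooth embedded special Lagrangian 3-sphere $L_t$ of phase $\theta$ in $(X,\omega_t,\Omega)$. As $t\to0$, the spaces $(L_t,\,tg_t|_{L_t})$ converge in the Gromov–Hausdorff sense to $\gamma$ with the length metric induced by $\omega_B$.*

The proof also shows that $\pi(L_t)$ is within Hausdorff distance $O(\sqrt t)$ of $\gamma$.

### Previous work

The picture of 2-spheres fibred over a geodesic goes back to Klemm–Lerche–Mayr–Vafa–Warner [K+]. The theorem confirms predictions of Donaldson [D] and Donaldson–Scaduto [DS]. Later work treats torus fibrations [CLL] and the converse compactness problem [Li2].

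The only earlier proof of Theorem 1 that I know is the one in [CL]. Its main difficulty is that the inverse of the linearised operator grows with the length of the sphere. It has four parts:

1. a new version of Li's gluing construction of $\omega_t$ in finer weighted spaces;
2. a linear theory on a noncompact thimble, using Fredholm theory, Fourier analysis, an approximate Green function and Hein's theorem on the Poisson equation;
3. a global parametrix that treats base and fibre modes separately;
4. special quadratic estimates that compensate for the large inverse.

### What is new

The proof below needs none of these four parts. The troublesome mode moves the sphere sideways in the base. This hardly changes $\operatorname{Im}\Omega$ pointwise, but it changes the integral of $\operatorname{Im}\Omega$ over the region on one side of a cross-section. We call this integral the *flux* and include it in the norm. Three things follow.

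- The inverse is uniformly bounded, by one integration by parts.
- The quadratic estimate is the ordinary local one, because Stokes' theorem expresses the change of flux on the cross-section itself.
- The initial flux is exactly zero, because $\gamma$ is a geodesic.

This gives a perturbation theorem whose constants do not depend on length (Theorem 2). We apply it to a smooth sphere that is chosen before $t$.

Apart from standard facts, the only input is Li's description of $\omega_t$ [Li1], which is also the starting point of [CL]. It concerns only the ambient metric, and we use his approximation theorem only in $C^0$ and without a rate. No result of [CL] is used.

The deformation set-up is McLean's [M]. Fluxes of $\operatorname{Im}\Omega$ appear as coordinates on moduli spaces in Hitchin's work [H]. The energy argument in §2 is a form of Saint-Venant's principle [T]. The separate result on loops, [CL, Theorem 1.2], is not considered here.

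Throughout, $A\asymp B$ means $C^{-1}B\le A\le CB$ for a uniform constant $C$.

## 2. A perturbation theorem for long spheres

In this section $(X,J,g,\omega,\Omega)$ is any Calabi–Yau 3-fold. We normalise $\Omega$ so that $|\Omega(e_1,e_2,e_3)|=1$ on unitary frames.

Fix a smooth function $k:[0,\infty)\to[0,1]$, positive on $(0,\infty)$, with $k(s)=s$ near $0$ and $k=1$ on $[1,\infty)$. For $T\ge4$, let $M_T$ be the 3-sphere with metric
$$\hat g=ds^2+k(s)^2k(T-s)^2g_{S^2},\qquad 0\le s\le T.$$
This is a unit cylinder with two caps. Write $\Sigma_a=\{s=a\}$. Balls, distances and Hölder norms on $M_T$ refer to $\hat g$.

**Definition.** A smooth embedding $e:M_T\to X$, together with a continuous function $r=r(s)>0$, is a *$K$-tube* if the following hold.

**(T1)** $r(s)\le K(1+|s-s'|)\,r(s')$ for all $s,s'$.

**(T2)** For each $x\in M_T$ there is a holomorphic chart $\zeta$ from an open set $W_x\subset X$ onto the unit ball of $\mathbb C^3$, with $\zeta(e(x))=0$ and
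$$K^{-1}|d\zeta|^2\le r(x)^{-2}g\le K|d\zeta|^2.$$
The map $\zeta\circ e$ is defined on $B(x,1/K)$ and has $C^5$ norm at most $K$ there.

**(T3)** In this chart, $|\zeta(e(x'))|\ge K^{-1}\min\{1,d(x,x')\}$ whenever $e(x')\in W_x$.

In particular $e^*g\asymp r^2\hat g$.

**Theorem 2.** *For every $K$ there are $\varepsilon_0,C>0$, independent of $X$ and $T$, with the following property. Let $e$ be a $K$-tube and let $\varepsilon\le\varepsilon_0$. Suppose that*
$$|e^*\omega|_{e^*g}+|e^*\operatorname{Im}\Omega|_{e^*g}\le\varepsilon,\qquad \int_{\{s\le a\}}e^*\operatorname{Im}\Omega=0\quad\text{for all }a\in[0,T]. \tag{1}$$
*Then there is a $C^1$ embedding $f:M_T\to X$ whose image is a smooth special Lagrangian sphere of phase $0$. It satisfies $f(x)\in W_x$ for all $x$, and*
$$|f^*g-e^*g|_{e^*g}\le C\sqrt\varepsilon .$$

*Proof.* All constants depend only on $K$.

A Ricci-flat Kähler metric that is uniformly equivalent to the Euclidean metric on a ball has uniform interior bounds on all derivatives (see, for example, [SW]). So $r(x)^{-2}g$ has such bounds in the charts of (T2). By the Cauchy estimates, so does $r(x)^{-3}\Omega$.

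Put $\mu=e^*\operatorname{Re}\Omega$. Computing the Hermitian Gram determinant of an orthonormal tangent frame gives
$$|e^*\Omega|^2=1-|e^*\omega|^2 \tag{2}$$
in the metric $e^*g$. For $\varepsilon\le\frac12$, it follows that $\mu$ is a volume form. We orient $M_T$ by it, so that $\mu\asymp r^3\operatorname{vol}_{\hat g}$.

**Step 1: the equation and the norms.** For a vector field $v$ on $M_T$, put
$$f_v(x)=\exp_{e(x)}\big(Je_*v(x)\big),\qquad F(v)=(f_v^*\omega,\ f_v^*\operatorname{Im}\Omega).$$
We have $\iota_{J\xi}\omega=-g(\xi,\cdot)$ and $\iota_{J\xi}\operatorname{Im}\Omega=\iota_\xi\operatorname{Re}\Omega$. By Cartan's formula, the derivative of $F$ at $0$ is exactly
$$Dv=(-dv^\flat,\ d\iota_v\mu),\qquad v^\flat=(e^*g)(v,\cdot).$$

Let $\mathcal V$ be the space of $C^{1,1/2}$ vector fields, with norm $\|v\|=\sup_x\|v\|_{C^{1,1/2}(B(x,1))}$. Let $\mathcal W$ be the Banach space of pairs $\sigma=(\sigma_2,\sigma_3)$ of exact $C^{0,1/2}$ forms of degrees 2 and 3, with norm
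$$\|\sigma\|=\sum_{j=2,3}\sup_x\, r(x)^{-j}\|\sigma_j\|_{C^{0,1/2}(B(x,1))}\;+\;\sup_a\, r(a)^{-3}\Big|\int_{\{s\le a\}}\sigma_3\Big| .$$
The powers of $r$ only make the norm scale invariant. The last term is the flux.

Both components of $F(0)$ are exact, because $H^2(S^3)=0$ and by (1) with $a=T$. By homotopy invariance, $F$ maps a ball of $\mathcal V$ into $\mathcal W$. The scaled components of $F(0)$ are $O(\varepsilon)$ in $C^0$ and $O(1)$ in $C^1$, and the flux term vanishes. Interpolation gives
$$\|F(0)\|\le C\sqrt\varepsilon. \tag{3}$$

**Step 2: the quadratic estimate.** Let $N(v)=F(v)-F(0)-Dv$. We claim that for $\|v\|,\|v'\|\le C^{-1}$,
$$\|N(v)-N(v')\|\le C(\|v\|+\|v'\|)\,\|v-v'\|. \tag{4}$$
Stokes' theorem, applied to the homotopy $f_{\lambda v}$, gives
$$\int_{\{s\le a\}}\big(f_v^*\operatorname{Im}\Omega-e^*\operatorname{Im}\Omega\big)=\int_{\Sigma_a}b(v),\qquad b(v)=\int_0^1f_{\lambda v}^*\big(\iota_{\partial_\lambda f_{\lambda v}}\operatorname{Im}\Omega\big)\,d\lambda .$$
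Here $b(0)=0$, and the linear part of $b(v)$ is $\iota_v\mu$. So the flux of $N(v)$ is $\int_{\Sigma_a}(b(v)-\iota_v\mu)$.

Near any point $x$, consider the forms
$$r(x)^{-2}f_v^*\omega,\qquad r(x)^{-3}f_v^*\operatorname{Im}\Omega,\qquad r(x)^{-3}b(v).$$
By (T2), each can be written as $G(\,\cdot\,,v,\nabla v)$ for a function $G$ with bounded $C^3$ norm. Taylor's theorem applied to the first two gives the Hölder part of (4). Applied to the third it gives the flux part, because $\Sigma_a$ has $\hat g$-area at most $4\pi$.

**Step 3: the linear estimate.** We claim that for all $K$-tubes satisfying (1) with $\varepsilon\le\frac12$,
$$\|v\|\le C\|Dv\|. \tag{5}$$
The operator $D$ is a div–curl system whose scaled coefficients are uniformly controlled. So Schauder theory gives
$$\|v\|\le C\big(\|Dv\|+\sup|v|_{\hat g}\big).$$
If (5) fails, there are therefore tubes $e_n$, fields $v_n$ and points $x_n$ with
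$$\|v_n\|=1,\qquad \|Dv_n\|\to0,\qquad |v_n(x_n)|_{\hat g}\ge C^{-1}.$$

Rescale the ambient structures so that $r_n(x_n)=1$, and translate $s$ so that $s(x_n)=0$. Along a subsequence, $(M_{T_n},\hat g,x_n)$ converges to a limit $M_\infty$. This is a cylinder over $S^2$ with two caps, one cap or no cap. In each case it is simply connected.

By (T1), (T2) and Arzelà–Ascoli, we may assume that $e_n^*g$, $\mu_n$ and $v_n$ converge in $C^1_{\rm loc}$. Call the limits $g$, $\mu$ and $v$, and put $r=\limsup r_n$. Then
$$g\asymp r^2\hat g,\qquad \mu\asymp r^3\operatorname{vol}_{\hat g},\qquad 0<r\le K(1+|s|),\qquad |v|_{\hat g}\le1,\qquad v\not\equiv0,$$
and
$$dv^\flat=0,\qquad d\iota_v\mu=0,\qquad \int_{\Sigma_a}\iota_v\mu=0\quad\text{for all }a.$$
The last identity comes from the flux term of the norm.

Write $v^\flat=du$, and set
$$E(R)=\int_{\{|s|\le R\}}|v|_g^2\,\mu=\int_{\{|s|\le R\}}d(u\,\iota_v\mu).$$
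For large $R$, the boundary of $\{|s|\le R\}$ consists of at most two unit round spheres $\Sigma$. Since the flux through $\Sigma$ vanishes, we may subtract from $u$ its mean $\bar u_\Sigma$ in the boundary integral. We have $|du|_{\hat g}\le Cr^2|v|_{\hat g}$ and $|\iota_v\mu|_{\hat g}\le Cr^3|v|_{\hat g}$, and $r$ is constant on $\Sigma$. The Poincaré inequality on $S^2$ now gives
$$E(R)=\sum_\Sigma\int_\Sigma(u-\bar u_\Sigma)\,\iota_v\mu\le C\sum_\Sigma r^5\int_\Sigma|v|_{\hat g}^2\,dA\le C\,E'(R).$$
Since $v\not\equiv0$, the function $E$ grows exponentially. But $|v|_{\hat g}\le1$ and $r\le K(1+|s|)$ give $E(R)\le CR^6$. This contradiction proves (5).

**Step 4: conclusion.** The map $D:\mathcal V\to\mathcal W$ is onto. Given $\sigma$, Hodge theory provides $v_0\in\mathcal V$ with $-dv_0^\flat=\sigma_2$. The weighted Laplace equation
$$d\iota_{\nabla u}\mu=\sigma_3-d\iota_{v_0}\mu,$$
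with gradient taken for $e^*g$, is solvable because its right side has integral zero. Then $D(v_0+\nabla u)=\sigma$.

By (3), (4) and (5), for small $\varepsilon$ the map $v\mapsto-D^{-1}(F(0)+N(v))$ is a contraction of a ball of radius $C\sqrt\varepsilon$ in $\mathcal V$. Its fixed point satisfies $F(v)=0$, and $f=f_v$ obeys the stated bounds.

Suppose that $f(x)=f(x')$, where $r(x')\le r(x)$. Then $e(x')$ is within $g$-distance $C\sqrt\varepsilon\,r(x)$ of $e(x)$. So $d(x,x')\le C\sqrt\varepsilon$ by (T3). On a small ball about $x$, the map $\zeta\circ f$ is $C^1$-close to the uniformly injective linear map $d(\zeta\circ e)_x$. Hence $x=x'$, and $f$ is an embedding.

The image of $f$ is a $C^{1,1/2}$ submanifold calibrated by $\operatorname{Re}\Omega$. It is therefore minimal and smooth [HL, Mo]. ∎

## 3. The ambient metric

We return to the setting of §1. We first state what we take from [Li1], and then extract four qualitative facts.

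At each node, Li chooses holomorphic coordinates $z\in\mathbb C^3$ and a coordinate $y$ on $Y$ in which $\pi$ is $y=z_1^2+z_2^2+z_3^2$. Put
$$Q=\{q_1^2+q_2^2+q_3^2=1\},\qquad S^2=Q\cap\mathbb R^3,\qquad j_y(q)=\sqrt y\,q\in X_y .$$
The Eguchi–Hanson metric on $Q$ is $\kappa_{EH}=i\partial\bar\partial\sqrt{|q|^2+1}$.

**(L1)** [Li1, Lemma 2.1, Proposition 2.4 and the remark after it.] We have $\omega_B=A(y)\,i\,dy\wedge d\bar y$ with $A$ positive and Lipschitz. We have $\kappa_y=\omega_X|_{X_y}+i\partial\bar\partial\psi_y$, where $\psi=(\psi_y)$ is smooth over $Y\setminus S$. For some constant $c_0$,
$$|y|^{-1/2}(\psi_y\circ j_y-c_0)\longrightarrow\sqrt{|q|^2+1}\quad\text{in }C^\infty_{\rm loc}(Q)\text{ as }y\to0 .$$

**(L2)** [Li1, §2.3.] There is a Calabi–Yau metric on $\mathbb C^3$, due to Li, Székelyhidi and Conlon–Rochon, of the form
$$\omega_{\mathbb C^3}=i\partial\bar\partial\big(\tfrac12|y|^2+\varphi+\varphi'\big),\qquad \varphi=\Big(|z|^2+\big(|y|^2+\sqrt{|z|^2+1}\big)^{1/2}\Big)^{1/2}.$$
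The function $\varphi'$ and its first two covariant derivatives tend to zero at infinity. The metric is $SO(3)$-invariant, by the uniqueness statement in [Li1, Remark 9].

**(L3)** [Li1, §2 and Theorem 4.1.] As $t\to0$ we have $\sup_X|\omega_t-\hat\omega_t|_{\hat\omega_t}\to0$, where
$$\hat\omega_t=\omega_X+t^{-1}\pi^*\omega_B+i\partial\bar\partial\sum_j\chi_j\Psi_j .$$
(Li proves a stronger, weighted Hölder bound.) The ingredients are as follows.

- The $\chi_j$ form a partition of unity on $Y$, with bounded overlap and bounded $C^2$ norms for $t^{-1}\omega_Y$.
- Each node has one index, which we call $0$. The function $\chi_0$ equals $1$ on $|y|\le t^{9/20}$ and is supported in $|y|\le2t^{9/20}$. For $|z|<t^{1/5}$,
$$\Psi_0=c_0+\lambda^{1/3}(\varphi+\varphi')(\lambda^{-1/3}z),\qquad \lambda=\frac{t}{2A(0)}. \tag{6}$$
- Every other $\chi_j$ is supported within distance $O(\sqrt t)$ of a point $y_j$, and $\Psi_j=\psi_{y_j}\circ G_j$. Here $G_j$ retracts nearby fibres onto $X_{y_j}$ along $\omega_X$-horizontal lifts.

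Fix $\Lambda\ge2$. Near a node, define
$$U_t(\delta)=\{|y|\le\delta,\ |z|^2\le\Lambda(|y|+t^{2/3})\},\qquad m_t=\frac{|dy|^2}{t}+\frac{|dz|^2}{|z|+t^{1/3}} .$$
Put $\ell=t^{-1/2}|y|^{3/4}$. On the part of $U_t(\delta)$ where $\ell$ is bounded below, $q=z/\sqrt y$ stays in a compact subset of $Q$, and
$$m_t\asymp t^{-1}|dy|^2+|y|^{1/2}|dq|^2=|y|^{1/2}\big(\ell^2|d\log y|^2+|dq|^2\big). \tag{7}$$

**Proposition 3.**

**(a)** *Let $\kappa=\omega_X+i\partial\bar\partial\psi$. As $t\to0$, we have $|\omega_t-t^{-1}\pi^*\omega_B-\kappa|_{g_t}\to0$ uniformly over compact subsets of $Y\setminus S$.*

**(b)** *There is $\delta_0>0$ such that $g_t\asymp m_t$ on $U_t(\delta_0)$ for all small $t$.*

**(c)** *There are smooth closed $SO(3)$-invariant 2-forms $\beta_t$ on $\mathbb C^3$ with*
$$\lim_{\delta\to0}\ \limsup_{t\to0}\ \sup_{U_t(\delta)}|\omega_t-\beta_t|_{g_t}=0 .$$

**(d)** *As $y\to0$, we have $|y|^{-1/2}j_y^*\kappa_y\to\kappa_{EH}$ in $C^\infty_{\rm loc}(Q)$.*

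*Proof.* Part (d) follows directly from (L1).

For (a), work over a compact subset of $Y\setminus S$. The functions $\Psi_j-\psi$ are bounded in $C^3$ for $\omega_X$ and vanish on $X_{y_j}$. So on $\operatorname{supp}\chi_j$, they and their first two fibre derivatives are $O(\sqrt t)$. In the metric $t^{-1}\pi^*\omega_B+\kappa$, each base derivative gains a factor $\sqrt t$. Hence $i\partial\bar\partial\sum\chi_j(\Psi_j-\psi)=O(\sqrt t)$, and (L3) gives (a).

For (b) and (c), note that $|z|=O(t^{9/40})$ on $U_t(\delta)\cap\operatorname{supp}\chi_0$, so (6) holds there. Use (6) to define $\Psi_0$ on all of $\mathbb C^3$, and put
$$\beta_t=t^{-1}A(0)\,i\,dy\wedge d\bar y+i\partial\bar\partial\Psi_0 .$$
This is the pullback of $\lambda^{1/3}\omega_{\mathbb C^3}$ by $z\mapsto\lambda^{-1/3}z$.

Call a function $H$ *negligible* if $|H|+|dH|_{m_t}+|\partial\bar\partial H|_{m_t}\to0$ as $|y|\to0$ and $\ell\to\infty$. By (7), this holds if $|y|^{-1/2}H$ is bounded in $C^2$ in the variables $(\log y,q)$ and tends to zero in $C^2$ along the fibres. With $\Phi=\sqrt{|z|^2+|y|}$, this criterion applies to two differences.

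- It applies to $\Psi_j-c_0-\Phi$ on $\operatorname{supp}\chi_j$, for $j\ne0$. This follows from (L1), because $|y/y_j-1|=O(t^{1/20})$ there and, by scaling, $G_j$ has bounded derivatives in $(\log y,q)$.
- It applies to $\lambda^{1/3}\varphi(\lambda^{-1/3}z)-\Phi$. By the formula for $\varphi$, this difference is $O(\ell^{-2}|y|^{1/2})$, together with its derivatives in $(\log y,q)$.

The function $\Phi$ is strictly plurisubharmonic on the fibres. So the second item and the decay of $\varphi'$ show that $\beta_t\asymp m_t$ where $\ell$ is large, and that $\Psi_0-c_0-\Phi$ is negligible. Where $\ell$ is bounded, $\lambda^{-1/3}z$ stays in a compact set, so again $\beta_t\asymp m_t$.

Finally, on $U_t(\delta)$,
$$\hat\omega_t-\beta_t=\omega_X+t^{-1}\big(A(y)-A(0)\big)\,i\,dy\wedge d\bar y+\sum_{j\ne0}i\partial\bar\partial\big(\chi_j(\Psi_j-\Psi_0)\big).$$
In the metric $m_t$, the first term is $O(|z|+t^{1/3})$ and the second is $O(|y|)$. The sum is supported where $|y|\ge t^{9/20}$. There $\ell\to\infty$ as $t\to0$, and each $\Psi_j-\Psi_0$ is negligible. With (L3), this proves (b) and (c). ∎

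## 4. An approximate solution independent of $t$

Replace $\Omega$ by $e^{-i\theta}\Omega$, so that $\theta=0$. Let $\Omega_t$ be the positive multiple of $\Omega$ that is normalised for $\omega_t$.

### The path

Near a node write $\Omega=u(z)\,dz_1\wedge dz_2\wedge dz_3$. Substituting $z=\sqrt y\,q$ gives
$$\Omega=\tfrac12\sqrt y\;u(\sqrt y\,q)\,dy\wedge\Omega_Q,\qquad \Omega_Q=q_1\,dq_2\wedge dq_3+\text{cyclic}. \tag{8}$$
The form $\Omega_Q$ restricts to the area form $dA$ on $S^2$. The integral of $u(\sqrt y\,q)$ over $S^2$ is even in $\sqrt y$. Hence
$$\alpha=\sqrt y\,P(y)\,dy,\qquad P\text{ holomorphic},\quad P(0)=2\pi u(0)\ne0 .$$
So $(\int_0^y\alpha)^{2/3}$ is a holomorphic coordinate, and $\gamma$ is a ray in it.

At interior points of $\gamma$ we have $\alpha\ne0$, because $L_y$ is calibrated and has positive area. We may therefore parametrise $\gamma$ by $\tau\in[0,1]$ as a smooth embedding with $\gamma'\ne0$, including at the endpoints. Near an endpoint we identify $\gamma(\tau)$ with its $y$-coordinate. We describe all constructions near $\tau=0$; the end $\tau=1$ is treated in the same way.

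### The fibre spheres

**Lemma 4.** *The spheres $L_{\gamma(\tau)}$ depend smoothly on $\tau\in(0,1)$. As $\tau\to0$, the spheres $j_{\gamma(\tau)}^{-1}(L_{\gamma(\tau)})$ converge smoothly to $S^2\subset Q$.*

*Proof.* The class $[L_y]$ contains only one smooth special Lagrangian sphere. Indeed, after hyperkähler rotation, two distinct ones would be distinct irreducible holomorphic curves with intersection number $-2$, which is impossible.

A special Lagrangian 2-sphere persists, and varies smoothly, under any small change of the nearby Calabi–Yau structure for which the Kähler form still has integral zero over it. The phase is allowed to vary. This is McLean's implicit function theorem argument with parameters, using $H^1(S^2)=0$; see [M] and [J, §2]. The integral condition holds here because $[\omega_X]\cdot[L_y]=0$. Together with uniqueness, this gives smooth dependence on $\tau$.

The real locus $S^2$ is special Lagrangian for $(\kappa_{EH},\Omega_Q)$. By Proposition 3(d) and (8), the rescaled structures of $X_y$ converge to this structure, up to a constant factor in $\Omega_Q$. So $S^2$ persists to a nearby special Lagrangian sphere in the vanishing class. By uniqueness, that sphere is $j_y^{-1}(L_y)$. ∎

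For small $\tau$ we can thus parametrise $L_{\gamma(\tau)}$ by
$$p\longmapsto\sqrt{\gamma(\tau)}\,\exp_p\nu_\tau(p),\qquad p\in S^2,$$
where $\nu_\tau$ is a normal field along $S^2\subset Q$ and $\nu_\tau\to0$ in $C^\infty$ as $\tau\to0$.

The parametrisations at the two ends extend to a smooth family $e_0(\tau,\cdot):S^2\to L_{\gamma(\tau)}$ for $0<\tau<1$. To see this, replace $z$ by $-z$ at one node if the orientations disagree, and use that orientation-preserving diffeomorphisms of $S^2$ are isotopic to the identity [S].

### The 3-sphere

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\delta>0$, define
$$e_\delta(\tau,p)=\sqrt{\gamma(\tau)}\,\exp_p\big(\chi(\tau/\delta)\,\nu_\tau(p)\big)\qquad(\tau\le2\delta).$$
Do the same near $\tau=1$, and put $e_\delta=e_0$ in between.

For $\tau\le\delta$, in the variable $\xi=\sqrt\tau\,p\in\mathbb R^3$, this map is
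$$\xi\longmapsto\xi\sqrt{\gamma(|\xi|^2)/|\xi|^2}.$$
It is a smooth embedding near $\xi=0$, because $\gamma'(0)\neq0$. So $e_\delta$ is a smooth embedding of $S^3$ in $X$, with $\pi(e_\delta(\tau,p))=\gamma(\tau)$. It does not depend on $t$.

**Lemma 5.** *For every $a\in[0,1]$ we have $\int_{\{\tau\le a\}}e_\delta^*\operatorname{Im}\Omega=0$. Moreover, with norms taken in $e_\delta^*g_t$,*
$$\lim_{\delta\to0}\ \limsup_{t\to0}\ \sup\big(|e_\delta^*\omega_t|+|e_\delta^*\operatorname{Im}\Omega_t|\big)=0 .$$

*Proof.* **Flux.** Each slice $e_\delta(\tau,S^2)$ lies in $X_{\gamma(\tau)}$ and represents the vanishing class. So the integral equals $\pm\operatorname{Im}\int_{\gamma|_{[0,a]}}\alpha$, which is zero.

**Phase.** For $2\delta\le\tau\le1-2\delta$, the slices are special Lagrangian. So $e_\delta^*\Omega$ has constant phase along each slice. Up to sign this is the phase of $\alpha(\gamma')$, which is real. Hence $e_\delta^*\operatorname{Im}\Omega=0$ there.

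For $\tau\le2\delta$, formula (8) gives
$$e_\delta^*\Omega=(1+o(1))\,\frac{\alpha(\gamma')}{4\pi}\,d\tau\wedge dA$$
uniformly as $\delta\to0$. Thus $|e_\delta^*\operatorname{Im}\Omega_t|\le o(1)\,|e_\delta^*\Omega_t|$, and $|e_\delta^*\Omega_t|\le1$ by (2).

**The Kähler form.** On the cap $\tau\le\delta$, the map $e_\delta$ is $SO(3)$-equivariant. So $e_\delta^*\beta_t$ is an invariant closed 2-form on a ball. Invariance makes it a function of $\tau$ times $dA$, and Stokes' theorem makes that function zero. Proposition 3(c) now gives the claim on the caps.

On $\delta\le\tau\le1-\delta$ we use Proposition 3(a). We have $e_\delta^*\pi^*\omega_B=0$, because the image in $Y$ is a curve. The form $e_\delta^*\kappa$ does not depend on $t$, and $|d\tau|=O(\sqrt t)$. So as $t\to0$, the function $|e_\delta^*\omega_t|$ converges uniformly to the norm of $\kappa_y$ restricted to the slice, measured in the fibre metric $\kappa_y$.

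This limit vanishes for $2\delta\le\tau\le1-2\delta$. For $\delta\le\tau\le2\delta$ it tends to zero with $\delta$, by Proposition 3(d), because the rescaled slices converge to the $\kappa_{EH}$-Lagrangian sphere $S^2$. ∎

## 5. The sphere is a tube

Define
$$\rho=\tau(1-\tau),\qquad r=(\rho+t^{2/3})^{1/4},\qquad h=\frac{\sqrt{t\rho}}{r},\qquad s(\tau)=\int_0^\tau\frac{d\tau}{h},\qquad T=s(1).$$
Using the coordinates $(s,p)$, we regard $e_\delta$ as a map on $M_T$.

**Lemma 6.** *There is a constant $K$, independent of small $\delta$, such that $(e_\delta,r)$ is a $K$-tube in $(X,\omega_t,\Omega_t)$ for all $t\le t(\delta)$.*

*Proof.* By symmetry we consider $\tau\le\frac12$. For $\tau\le t^{2/3}$ we have $s=O(1)$. For $\tau\ge t^{2/3}$ we have $s\asymp t^{-1/2}\tau^{3/4}$. Hence
$$r\asymp t^{1/6}\big(1+\min\{s,T-s\}\big)^{1/3},$$
which gives (T1). It remains to find the chart at a point $x=(s_0,p_0)$.

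**The cap $s_0\le2$.** Put $a=t^{-1/3}\sqrt\tau$. Then
$$\frac{ds}{da}=\frac{2\,\big(1+a^2(1-\tau)\big)^{1/4}}{\sqrt{1-\tau}},\qquad t^{-1/3}z\circ e_\delta=a\,p\,\sqrt{\gamma(\tau)/\tau},\qquad \tau=t^{2/3}a^2 .$$
So $a$ is a smooth odd function of $s$. As $t\to0$, the map $t^{-1/3}z\circ e_\delta$ converges smoothly, on every bounded range of $s$, to an embedding that does not depend on $\delta$.

Take $\zeta=t^{-1/3}(z-z(e_\delta(x)))$. We fix $\Lambda$, depending only on $\gamma$, so large that the unit $\zeta$-ball lies in $U_t(\delta_0)$. On that ball, Proposition 3(b) gives $g_t\asymp t^{1/3}|d\zeta|^2\asymp r^2|d\zeta|^2$. Points of the sphere in that ball have $\tau=O(t^{2/3})$, and hence bounded $s$. So (T2) and (T3) follow from the convergence just noted.

**The neck $s_0\ge2$.** For $s\ge1$ we have $r^4\asymp\rho$, $h\le C\rho$ and $|\partial_\tau^nh|\le C_nh\rho^{-n}$. Since $d\tau/ds=h$, the functions $\rho$ and $h$ change by bounded factors on $|s-s_0|\le1$, and
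$$\Big|\frac{d^n\tau}{ds^n}\Big|\le C_nh\le C_n\sqrt t\qquad(n\ge1). \tag{9}$$

Let $\tau_0=\tau(s_0)$, and fix a small $\tau_*>0$ independent of $\delta$ and $t$. We complete a local coordinate $y$ on $Y$ to holomorphic coordinates $(y,w)$ on $X$, with $w(e_\delta(x))=0$.

- If $\tau_0\le\tau_*$, let $w$ be local coordinates of $q=z/\sqrt y$, taken from a fixed finite atlas near $S^2\subset Q$.
- If $\tau_0>\tau_*$, take $(y,w)$ from a fixed finite atlas of submersion charts for $\pi$.

These coordinates are defined for $|y-\gamma(\tau_0)|\le c\rho(\tau_0)$ and $|w|\le c$, with $c>0$ uniform. Using (7) and Proposition 3(b) in the first case, and Proposition 3(a) in the second, we get
$$g_t\asymp t^{-1}|dy|^2+r(x)^2|dw|^2\asymp r(x)^2\Big(\frac{|dy|^2}{h(\tau_0)^2}+|dw|^2\Big).$$
Let $\zeta$ be a fixed large multiple of
$$\Big(\frac{y-\gamma(\tau_0)}{h(\tau_0)},\ w\Big).$$
Since $h\le C\rho$, the image of this chart contains the unit ball, and the metric bound in (T2) holds.

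The first component of $\zeta\circ e_\delta$ depends only on $s$, and it has bounded derivatives by (9). Because $\gamma$ is a regular embedded arc, its modulus is at least
$$c\,|\tau-\tau_0|/h(\tau_0)\ \ge\ c'\min\{1,|s-s_0|\}.$$

Now consider $w\circ e_\delta$. The slices, rescaled into $Q$ in the first case, belong to a compact family of embeddings of $S^2$ that does not depend on $\delta$. This bounds the derivatives in $p$. Derivatives involving $s$ vanish where $\tau\le\delta$, since $q=p$ there. Elsewhere they are at most $C_\delta\sqrt t$ by (9), and hence at most $1$ for $t\le t(\delta)$. This proves (T2).

For $|s-s_0|$ small, the same compactness gives
$$|w(e_\delta(s,p))|\ge c\,d(p,p_0)-C|s-s_0|$$
at points of the chart. Combined with the lower bound on the first component, this gives (T3). ∎

## 6. Proof of Theorem 1

**Existence.** Let $K$ be as in Lemma 6, and let $0<\varepsilon\le\varepsilon_0(K)$. By Lemmas 5 and 6, we can fix $\delta$ so that $e=e_\delta$ satisfies the hypotheses of Theorem 2 for all small $t$. We obtain embedded special Lagrangian spheres $f_t(S^3)$ of the required phase, with
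$$|f_t^*g_t-e^*g_t|_{e^*g_t}\le C\sqrt\varepsilon. \tag{10}$$
Each set $\pi(W_x)$ has diameter $O(\sqrt t)$, and $f_t(x)\in W_x$. So $\pi(f_t(S^3))$ is within Hausdorff distance $O(\sqrt t)$ of $\gamma$.

**Convergence.** First consider the metric $t\,e^*g_t\asymp tr^2\hat g$. Every slice has diameter $O(\sqrt t)$. For $\eta>0$, a meridian of the end $\{\tau\le\eta\}$ has length at most
$$C\sqrt t\int_0^\eta\frac{r}{h}\,d\tau=C\int_0^\eta\frac{r^2}{\sqrt\rho}\,d\tau\le C(\eta+t^{1/3}).$$
The same holds at the other end.

On $\eta\le\tau\le1-\eta$, Proposition 3(a) gives, uniformly as $t\to0$,
$$t\,e^*g_t\longrightarrow|\gamma'|_{\omega_B}^2\,d\tau^2\qquad\text{and}\qquad t\,e^*g_t\ge(1-o(1))\,|\gamma'|_{\omega_B}^2\,d\tau^2 .$$
The first statement bounds distances from above, by moving along a meridian and then within a slice. The second bounds them from below. Letting $t\to0$ and then $\eta\to0$, we see that the surjection $(\tau,p)\mapsto\gamma(\tau)$ has distortion tending to zero. So $(S^3,t\,e^*g_t)$ converges to $\gamma$ with its length metric.

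By (10), for all small $t$ the Gromov–Hausdorff distance from $(S^3,t f_t^*g_t)$ to $\gamma$ is at most $C\sqrt\varepsilon$, with $C$ independent of $\varepsilon$.

Finally, take $\varepsilon_n\to0$. Choose $t_n\downarrow0$ so that the conclusions above hold with $\varepsilon=\varepsilon_n$ for all $t\le t_n$. For $t_{n+1}<t\le t_n$, let $L_t$ be the sphere obtained from $\varepsilon_n$. This family has all the stated properties. ∎

## References

[CL] S.-K. Chiu and Y.-S. Lin, *Special Lagrangian submanifolds in K3-fibered Calabi–Yau 3-folds*, arXiv:2410.17662.

[CLL] S.-K. Chiu, Y. Li and Y.-S. Lin, *From tropical curves to special Lagrangians*, arXiv:2509.04843.

[D] S. Donaldson, *Adiabatic limits of co-associative Kovalev–Lefschetz fibrations*, in Algebra, Geometry, and Physics in the 21st Century, Progr. Math. 324 (2017), 1–29.

[DS] S. Donaldson and C. Scaduto, *Associative submanifolds and gradient cycles*, Surv. Differ. Geom. 24 (2022), 39–65.

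[H] N. Hitchin, *The moduli space of special Lagrangian submanifolds*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 503–515.

[HL] R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.

[J] D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications*, J. Differential Geom. 63 (2003), 279–347.

[K+] A. Klemm, W. Lerche, P. Mayr, C. Vafa and N. Warner, *Self-dual strings and N=2 supersymmetric field theory*, Nuclear Phys. B 477 (1996), 746–764.

[Li1] Y. Li, *A gluing construction of collapsing Calabi–Yau metrics on K3 fibred 3-folds*, Geom. Funct. Anal. 29 (2019), 1002–1047.

[Li2] Y. Li, *Calibrated submanifolds, adiabatic limit, and gradient graphs*, arXiv:2608.19700.

[M] R. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998), 705–747.

[Mo] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

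[S] S. Smale, *Diffeomorphisms of the 2-sphere*, Proc. Amer. Math. Soc. 10 (1959), 621–626.

[SW] M. Sherman and B. Weinkove, *Interior derivative estimates for the Kähler–Ricci flow*, Pacific J. Math. 257 (2012), 491–501.

[T] R. Toupin, *Saint-Venant's principle*, Arch. Rational Mech. Anal. 18 (1965), 83–96.
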